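\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\inte}{int}
\title{Stein surfaces as branched covers of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gompf's characterization of the homeomorphism types of Stein surfaces is sharpened. The interior of any oriented 4-dimensional handlebody with handles of index $\le2$, finite or infinite, is shown to be homeomorphic to a holomorphic 3-fold branched cover of all of $\C^2$, with nonsingular branch curve and with any preassigned homotopy class of almost-complex structures. Every Stein surface is in fact diffeomorphic to such a cover. Any degree $d\ge3$ can be used, but no smaller degree. Stein surfaces with $c_1=0$, among them uncountably many exotic $\R^4$'s, are realized up to diffeomorphism by a single equation $u^3+a(z,w)u+b(z,w)=0$ with entire coefficients.
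\end{abstract}

\maketitle

\section{Introduction}

By Noether normalization, a smooth affine surface is a finite branched cover of $\C^2$. If the branch curve is allowed to be transcendental, one obtains a larger class of complex surfaces. These are all Stein, but analytically they are very special. Every Stein surface maps properly and holomorphically into $\C^3$ (see \cite{F}), while a finite cover of $\C^2$ cannot even carry a nonconstant bounded holomorphic function. One can ask whether this distinction is visible in the topology. We will see that it is not, even when the number of sheets is limited to three.

The topology of Stein surfaces was described by Eliashberg \cite{E} in terms of handles attached along Legendrian knots. Gompf combined that description with Freedman's theory to remove its framing condition up to homeomorphism.

\begin{thm}[Gompf {\cite[Theorem 3.1]{G1}}]\label{gompf}
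Let $X$ be an open, oriented topological 4-manifold. Some Stein surface is homeomorphic to $X$ exactly when $X$ is the interior of a handlebody, possibly infinite, whose handles have index $\le2$. In that case, each homotopy class of almost-complex structures on $X$ comes from such a Stein surface.
\end{thm}

\noindent Almost-complex structures on $X$ are understood here as in \cite[Section 3]{G1}. The theorem has since been refined in several ways. The Stein surface can be found as an open subset of a given complex surface containing $X$ \cite{G2}, \cite{G4}. Its diffeomorphism type can often be varied \cite{G3}. It can be made to carry a holomorphic map in a given homotopy class of maps to a complex manifold \cite{FS}. These constructions use thin neighborhoods of handles, and they do not yield proper maps to $\C^2$.

Our main result (Theorem~\ref{main}) is that for each $d\ge3$, \emph{every Stein surface is diffeomorphic to a $d$-fold simple branched cover of $\C^2$, by a diffeomorphism preserving the homotopy class of the complex structure}. No finiteness of the topology is assumed. It follows that the whole of Theorem~\ref{gompf} remains true when ``Stein surface'' is replaced by ``3-fold simple branched cover of $\C^2$'' (Corollary~\ref{top}). The range $d\ge3$ is optimal (Proposition~\ref{sharp}). We also determine when one equation suffices. A Stein surface is diffeomorphic, preserving the same homotopy class, to a nonsingular surface
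\[
u^3+a(z,w)\,u+b(z,w)=0
\]
in $\C^3$ with $a$ and $b$ entire, if and only if $c_1=0$ (Theorem~\ref{cubic}). Thus the homeomorphism types of these cubic surfaces are precisely the spin manifolds in Theorem~\ref{gompf}, and their diffeomorphism types include uncountably many exotic $\R^4$'s (Corollary~\ref{spin}). We do not prove that our covers are Stein homotopic to the given surfaces.

The closest earlier result is due to Loi and Piergallini \cite{LP}. Building on Montesinos \cite{M} and Rudolph \cite{R}, they showed that a \emph{compact} Stein domain is diffeomorphic to an analytic branched cover of the 4-ball, and to a Lefschetz fibration over the disk (see also \cite{AO}). We use their passage from Lefschetz fibrations to 3-fold covers. Open 4-manifolds with one end were exhibited as piecewise linear covers of $\R^4$ in \cite{PZ}, with no complex structure involved. Two problems arise in going from a ball to $\C^2$. Analytic continuation of the branch curve introduces unwanted topology, and the fibrations on successive domains of an exhaustion need not fit together.

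We solve the first problem in Section~2 with a polynomial shear. It pushes the ends of the branch curve far away without changing the topology of the cover, at the price of interchanging the base and fiber directions. Pushing curves to infinity by successive automorphisms is a familiar device, as in \cite{FGR}, \cite{BKW}. The point here is to keep control of the entire cover and of its contact boundary. For the second problem, we show in Section~1 how to enlarge a given page so that it contains the next attaching circle, using Giroux's methods \cite{Gi}. Sections~3 and~4 carry out the two inductions. The second depends on the description of vanishing cycles by Portilla Cuadrado and Salter \cite{PS}.

Manifolds are connected and oriented, and homeomorphisms preserve orientation. A \emph{branched cover} is a proper holomorphic map with finite fibers from a nonsingular complex surface onto an open subset of $\C^2$. A cover of degree $d$ is \emph{simple} if its branch curve is nonsingular and each point of that curve has $d-1$ preimages. A branched cover of a Stein open set is Stein.

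\section{Ribbons}

In this section, $(Y,\xi)$ is a closed, tight contact 3-manifold. See \cite{Gi}, \cite{Et} for background on open books. We do not distinguish between a page and the result of removing a collar from it.

A compact, oriented surface $R\subset Y$ is a \emph{ribbon} if $\xi$ has a contact form $\alpha$ with $d\alpha>0$ on $R$ and $\alpha>0$ on $\partial R$. The Reeb field is then transverse to both $R$ and $\xi$. Projection along it gives an isomorphism $\xi|R\cong TR$, which is canonical up to homotopy since the admissible forms $\alpha$ make up a convex set. Any Legendrian graph $\Gamma$ is a deformation retract of a ribbon $R(\Gamma)$, and any ribbon is isotopic through ribbons to one of this form. The complement $E(\Gamma)$ of a standard neighborhood of $\Gamma$ has convex boundary, with dividing set $\partial R(\Gamma)$. A \emph{product disk} is a properly embedded disk in $E(\Gamma)$ whose boundary crosses the dividing set twice.

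Call a surface in $S^3$ \emph{elementary} if it is obtained from a disk by successively plumbing positive Hopf bands. The cores of the bands form a basis of its first homology. They are the vanishing cycles of a Lefschetz fibration on $B^4$ having the surface as a page. We use the following known facts.

\begin{enumerate}
\item[(F1)] If product disks cut $E(\Gamma)$ into balls, then $R(\Gamma)$ is a page of an open book \cite{Ga}, \cite{Gi}.

\item[(F2)] If a ribbon $R$ is a page, then its open book supports $\xi$ up to isotopy. Any other tight structure having $R$ as a ribbon is joined to $\xi$ by a path of contact structures having $R$ as a ribbon. This expresses the uniqueness of the tight structure on the exterior of a page \cite{T}, \cite{Gi}.

\item[(F3)] A compact contact manifold with convex boundary contains a Legendrian graph, with its ends on the dividing set, whose exterior is cut into standard balls by product disks \cite[Theorem 1.1]{HKM}.

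\item[(F4)] A page supporting the tight structure on $S^3$ becomes elementary after finitely many positive Hopf plumbings. This is Giroux's stabilization theorem \cite{Gi} for $S^3$; see \cite{LV}, \cite{BHH} for proofs.
\end{enumerate}

When $R=R(\Gamma)$ is a page, the uniqueness in (F2) also identifies $E(\Gamma)$ with half of the usual contact open book. This is the union of pages $R\times\{\theta\}$, $0\le\theta\le\pi$, with the binding as dividing set. All of these pages have the same characteristic foliation, which can be taken to be that of any given Liouville form, and $\partial/\partial\theta$ is positively transverse to $\xi$ off the binding. In particular, given a properly embedded arc $a\subset R$, we can assume that $a\times\{\theta\}$ is Legendrian. Joining its ends to $\Gamma$ through the standard neighborhood plumbs a positive Hopf band onto $R$ along $a$. Thus any positive Hopf plumbing can be realized by enlarging $\Gamma$.

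It is well known that a Legendrian knot lies on a page of some supporting open book. We need a relative version, in which a given page survives as a ribbon.

\begin{prop}\label{page}
Let $R\subset Y$ be a ribbon that is a page, and let $\Lambda$ be a Legendrian knot. After an isotopy through ribbons, $R$ lies in a ribbon $R'$ with connected boundary, which is obtained from $R$ by successive Murasugi sums with elementary surfaces and contains $\Lambda$ as a nonseparating curve.
\end{prop}

\begin{proof}
We can assume that $R=R(\Gamma)$ and, by general position, that $\Lambda\subset\inte E(\Gamma)$. In the above description of $E(\Gamma)$, choose the foliation to contain arcs $a_1,\dots,a_k$ that cut $R$ into a disk. The product disks $D_i=\bigcup_\theta a_i\times\{\theta\}$ cut $E(\Gamma)$ into a ball. After a small contact isotopy, they are transverse to $\Lambda$.

For each point of $\Lambda\cap D_i$, add to $\Gamma$ the Legendrian arc $a_i\times\{\theta\}$ through that point. The arcs in $D_i$ share their two endpoints, which we make into vertices joined to $\Gamma$. At these vertices they occur in the order of $\theta$. Since $\partial/\partial\theta$ is positively transverse to $\xi$, the part of $D_i$ between two consecutive arcs meets the new ribbon on the positive side along one arc and on the negative side along the other, changing sides once at each vertex. It is therefore a product disk, and the same holds for the first and last parts of $D_i$. Each new arc thus divides one product disk into two. This is Giroux's subdivision of a 2-cell, and it changes the page by a positive Hopf plumbing \cite{Gi}, \cite{Et}. Call the resulting graph $\Gamma_1$. The pieces of the disks $D_i$ cut $E(\Gamma_1)$ into a ball $Q$. We can write $Q=P\times[0,1]$, where the polygon $P$ is obtained by cutting $R(\Gamma_1)$ along the corresponding arcs.

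The set $\Lambda\cap Q$ consists of Legendrian arcs ending on the dividing curve of $\partial Q$, unless it is all of $\Lambda$. In the latter case, join it to that curve by a Legendrian arc. By (F3), applied to its exterior in $Q$, it lies in a Legendrian graph $G\subset Q$ whose exterior is cut into balls by product disks. Slide any new ends of $G$ along the dividing curve until they miss the pieces of the $D_i$. Then $G$ attaches to $\Gamma_1$, giving a Legendrian graph $\Gamma_2$ that contains $\Lambda$.

Since $Q$ is tight, it is the complement of a Darboux ball in the standard $S^3$. Coning off the ends of $G$ in that ball gives a Legendrian graph in $S^3$. Its ribbon $T$ is a page supporting the tight structure, by (F1) and (F2). By construction, $R(\Gamma_2)$ is the Murasugi sum of $R(\Gamma_1)$ and $T$ along $P$. Now make $T$ elementary by (F4). We can perform the required plumbings on the positive side of $T$, along arcs whose ends have been slid into $\partial R(\Gamma_2)$. They are then also plumbings on $R(\Gamma_2)$, so they are realized by enlarging $\Gamma_2$. Further plumbings make the boundary connected. Let $R'$ be the final ribbon. As a cycle in its spine, $\Lambda$ is nonzero in $H_1(R')$, and hence nonseparating.
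\end{proof}

\section{Covers of bidisks}

We now introduce the compact pieces from which our covers will be built. A \emph{rounded bidisk} is a set $B=\{\rho\le1\}\subset\C^2$ with $\rho=g(|z|)+h(|w|)$, where $g$ and $h$ are smooth, convex, unbounded functions on $[0,\infty)$ that vanish near $0$. Suppose that $g(r)=1$ and that $h=0$ on $[0,s]$. We call $D=\{|z|\le r\}$ the \emph{base}.

\begin{defn}\label{model}
Let $\pi=(z,w)$ be a branched cover of a neighborhood of $B$. Then $W=\pi^{-1}(B)$ is a \emph{model} if
\begin{enumerate}
\item[(a)] $\pi$ is unramified where $|w|\ge s$,
\item[(b)] the function $z$ has no critical points where $|z|=r$, and
\item[(c)] the \emph{fiber} $\Sigma=\{z=r,\ |w|\le s\}\subset\partial W$ has connected boundary.
\end{enumerate}
The model is \emph{complete} if $\pi$ is given over $U\times\C$ for some neighborhood $U$ of $D$, and (a) holds there.
\end{defn}

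\noindent The fiber is a page of the open book $\arg z$ on $\partial W$. We make no assumption about the critical points of $z$ in the interior. Varying $g$ and $h$ subject to these conditions changes $W$ by an isotopy, and we will do this without comment.

The boundary of $W$ is only weakly pseudoconvex, but it has a natural contact structure. Write $d^c\varphi=-d\varphi\circ J$, choose a strictly plurisubharmonic function $\chi$ near $W$, and let $\alpha$ and $\beta$ be the restrictions of $d^c(\rho\circ\pi)$ and $d^c\chi$ to $\partial W$. Since $\rho\circ\pi$ is plurisubharmonic, $\alpha\wedge d\alpha\ge0$. At a point where equality holds, the complex tangent line lies in the kernel of the semipositive form $dd^c(\rho\circ\pi)$, so $d\alpha=0$ there. The coefficient of $\varepsilon$ in $(\alpha+\varepsilon\beta)\wedge d(\alpha+\varepsilon\beta)$ is then $\alpha\wedge d\beta>0$. By compactness,
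\[
\xi_W=\ker(\alpha+\varepsilon\beta)
\]
is a contact structure for all small $\varepsilon>0$. It is tight, being filled by $dd^c(\rho\circ\pi+\varepsilon\chi)$. Letting $\varepsilon\to0$ identifies it, as a bundle, with the field of complex tangent lines. This construction applies to any compact family of regular sublevel sets of plurisubharmonic functions, and the choices of $\chi$ form a convex set. If we take $\chi$ to be $C^1$-close to $|z|^2+|w|^2$, then $\Sigma$ is a ribbon for $\xi_W$.

On an infinite handlebody, two almost-complex structures can be homotopic over every compact subset without being homotopic. We therefore record the homotopies. A \emph{marked embedding} $e\colon(K,J)\to(W,J')$ of almost-complex 4-manifolds is a smooth embedding together with a homotopy from $J$ to $e^*J'$. A \emph{marked isotopy} is a path of marked embeddings. Holomorphic inclusions are marked by the constant homotopy, and markings can be carried along isotopies and along smooth families of complex manifolds.

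Let $K$ be a compact Stein domain with contact boundary $\xi_K$, and let $\Phi\colon K\to W$ be a marked diffeomorphism onto a model. The marking gives a path of fields of complex tangent lines on $\partial K$, and hence a bundle isomorphism $\Phi_*\xi_K\to\xi_W$. We call $\Phi$ \emph{adapted} if this isomorphism is, up to homotopy, also induced by a path of contact structures from $\Phi_*\xi_K$ to $\xi_W$. This property is preserved by marked isotopies and by smooth deformations of the model.

If $R=\Phi^{-1}(\Sigma)$ is a ribbon, we have a second isomorphism over $R$, namely
\[
\xi_K|R\cong TR\cong T\Sigma\cong\xi_W|\Sigma .
\]
It differs from the one given by the marking by a class $\delta\in[R,S^1]=H^1(R;\Z)$, which we call the \emph{defect}.

\begin{lem}\label{defect}
{\rm(a)} Suppose that $R=\Phi^{-1}(\Sigma)$ is a ribbon, and that $\delta$ vanishes on a subsurface $R_0$ for which $H_1(R_0)\to H_1(\partial K)$ is onto. Then $\delta=0$ and $\Phi$ is adapted.

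{\rm(b)} Any adapted diffeomorphism is marked isotopic to one for which $\Phi^{-1}(\Sigma)$ is a ribbon and $\delta=0$.
\end{lem}

\begin{proof}
By (F2), there is a path from $\Phi_*\xi_K$ to $\xi_W$ through contact structures having $\Sigma$ as a ribbon. The isomorphism it induces restricts over $R$ to the second one above. Comparing it with the marking gives a class in $H^1(\partial K;\Z)$ that restricts to $\delta$. This class vanishes on $R_0$, so it is zero, proving (a). For (b), apply Gray's theorem to the path in the definition, and extend the resulting isotopy over a collar. Then $\Phi_*\xi_K=\xi_W$, and the marking induces the identity up to homotopy.
\end{proof}

The next lemma enlarges a model without changing its topology. Note that the new base coordinate comes from the old fiber coordinate.

\begin{lem}\label{turn}
Let $W$ be a complete model of degree $d$. Choose $r<r_1<r_2<r_3<r_4$ so that $U$ contains $\{|z|\le r_4\}$ and $z$ has no critical points with $r\le|z|\le r_4$. Set
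\[
w'=w+(z/r_1)^N,\qquad r^*=(r_2/r_1)^N .
\]
For every sufficiently large $N$ prime to $d$, the map $(w',z)$ defines a model $W^*\supset W$ in the region $|z|<r_4$, with base $\{|w'|\le r^*\}$. The inclusion $W\subset W^*$ is marked isotopic to a diffeomorphism, and composition with this diffeomorphism preserves adaptedness.
\end{lem}

\begin{proof}
The ramification locus over $|z|\le r_4$ is compact, so on it $|w|\le s-\eta$ for some $\eta>0$. There is a constant $C$ such that each ramification point with $r\le|z|\le r_4$ has a tangent vector $v$ with $dz(v)=z$ and $|dw(v)|\le C$. For large $N$, ramification points have the following two properties.
\begin{enumerate}
\item[(i)] If $|w'|\le2r^*$, then $|z|<r_3$.
\item[(ii)] If $|w'|\ge s$, then $|z|\ge r$, and $v$ strictly increases both $|z|$ and $|w'|$.
\end{enumerate}
Property (i) follows from $|z/r_1|^N\le2r^*+s$. In (ii) we have $|z/r_1|^N\ge\eta$, which forces $|z|\ge r$. Moreover, $dw'(v)=N(w'-w)+dw(v)$, so the derivative of $|w'|$ along $v$ is at least $N\eta-C>0$.

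Define a rounded bidisk by $\rho_1=g^*(|z|)+h^*(|w'|)$, where
\[
g^*=0\text{ on }[0,r_3],\quad g^*(r_4)>1,\qquad h^*=0\text{ on }[0,r^*/2],\quad h^*(r^*)=1 .
\]
Let $W^*$ be its preimage. With the roles of the coordinates interchanged, conditions (a) and (b) of Definition~\ref{model} follow from (i) and (ii). In the old coordinates, the circle $\{w'=r^*,\ |z|=r_3\}$ lies in the region $|w|>s$, and $w$ winds $N$ times around $0$ along it. Its monodromy is thus the $N$th power of a $d$-cycle. This is again a $d$-cycle, proving (c).

Now let $\rho_0=g(|z|)+h(|w'|)$ and $\rho_t=(1-t)\rho_0+t\rho_1$, regarded as functions on the cover. The sets $W_t=\{\rho_t\le1\}$ lie in $W_1=W^*$. We claim that $1$ is a regular value of each $\rho_t$. At unramified points this follows from convexity. Consider a ramification point with $\rho_t=1$. If $|w'|\ge s$, then $d\rho_t(v)>0$ by (ii), since the partial derivatives of $\rho_t$ with respect to $|z|$ and $|w'|$ are nonnegative and not both zero. If $|w'|<s$, then by (i) we have $\rho_t=(1-t)g(|z|)$ near the point. Hence $|z|\ge r$, and again $d\rho_t(v)>0$.

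The domains $W_t$ therefore form a smooth family, with plurisubharmonic defining functions. Their boundaries carry a continuous family of contact structures, constructed as above and close to the complex tangent lines. Since $w'-w$ tends to $0$ near $W$ as $N\to\infty$, a further small family of this kind joins $W$ to $W_0$. Following the two families gives the required isotopy.
\end{proof}

Next, we wish to add topology.

\begin{defn}\label{ext}
Let $W$ be a model, let $\Sigma'\supset\Sigma$ be a surface with connected boundary, and let $c_1,\dots,c_m$ be simple closed curves in $\Sigma'$. A model $W'$ \emph{extends $W$ by $(\Sigma';c_1,\dots,c_m)$} if its base is conformally identified with a disk $D'\supset D$ so that the following hold.
\begin{enumerate}
\item[(a)] Over $D$, up to rounding of corners, $W'$ is the union of a small deformation of $W$ and a trivial bundle with fiber $\Sigma'-\inte\Sigma$.
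\item[(b)] Over $D'-D$, the projection has exactly $m$ critical points. They are nondegenerate, with vanishing cycles $c_1,\dots,c_m$ along disjoint arcs issuing from consecutive points of $\partial D$ near $r$.
\end{enumerate}
\end{defn}

\noindent We then have a marked embedding $W\to W'$. As usual for Lefschetz fibrations \cite{GS}, $W'$ is obtained from $W$ by attaching 1-handles that enlarge the page to $\Sigma'$, followed by 2-handles along copies of the $c_j$ in nearby pages, with framing one less than the page framing. The cores of the 2-handles are the vanishing thimbles, which are totally real.

In our applications the fibers are described by points of an affine space, and the following form of Mergelyan's theorem supplies the critical points.

\begin{lem}\label{runge}
Let $\Delta$ be a hypersurface in a complex affine space $\A$. Let $p$ be a holomorphic map into $\A$, defined near $D$, with $p(\partial D)\cap\Delta=\emptyset$. For distinct $z_1,\dots,z_m\in\partial D$, let $\gamma_j$ be a path from $p(z_j)$ to a smooth point of $\Delta$, arriving transversely and otherwise missing $\Delta$. Then there are a polynomial map $p'\colon\C\to\A$, a closed disk $D'\supset D$ with real analytic boundary, and a conformal map $\varphi\colon D\to D'$, such that
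\begin{enumerate}
\item[(a)] $p'$ is as close as we wish to $p$ on a fixed neighborhood of $D$, and $\varphi$ is as close as we wish to the identity on a given compact subset of $\inte D$;
\item[(b)] over $D'-\inte D$, the map $p'$ meets $\Delta$ at exactly $m$ points, transversely, and these are joined to the $z_j$ by disjoint arcs whose images approximate the $\gamma_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a slightly larger concentric disk, over which $p$ has no new intersections with $\Delta$. Attach to it a radial segment in the direction of each $z_j$, ending at a small closed disk $E_j$. Extend $p$ continuously over this union so that it follows $\gamma_j$ along the $j$th segment and maps $E_j$ affinely onto a small disk transverse to $\Delta$ at the end of $\gamma_j$. The union has connected complement, so Mergelyan's theorem gives a uniform polynomial approximation $p'$. By Rouch\'e's theorem, $p'$ meets $\Delta$ once on each $E_j$, transversely, and it has no other new intersections on the union.

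Join these $m$ points to the $z_j$ by arcs following the segments, and let $D'$ be a thin neighborhood of the union of $D$ and the arcs. As $D'$ shrinks to this union, it converges to $\inte D$ in the sense of Carath\'eodory. The normalized Riemann maps $\varphi$ therefore converge to the identity on compact subsets of $\inte D$.
\end{proof}

\noindent Since $\partial D'$ is real analytic, $p'\circ\varphi$ is holomorphic near $D$.

Finally, we show that any Stein handle can be imitated by an extension. Recall that attaching such a handle leaves the contact boundary unchanged away from the attaching region. A Stein 2-handle has a totally real core, and is attached along a Legendrian knot with framing one less than the contact framing \cite{E}, \cite{G1}, \cite{CE}.

\begin{prop}\label{handle}
Let $\Phi\colon K\to W$ be adapted, and let $K^+$ be either $K$ or the result of attaching a Stein handle of index $1$ or $2$ to $K$. Then there are a surface $\Sigma'\supset\Sigma$ with connected boundary and nonseparating curves $c_1,\dots,c_m\subset\Sigma'$ with the following property. For any model $W'$ extending $W$ by $(\Sigma';c_1,\dots,c_m)$, there is an adapted diffeomorphism $\Phi^+\colon K^+\to W'$ whose restriction to $K$ is marked isotopic to the composite $K\to W\to W'$.
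\end{prop}

\begin{proof}
By Lemma~\ref{defect}(b), we can assume that $R=\Phi^{-1}(\Sigma)$ is a ribbon with zero defect. If there is no 1-handle, let $K'=K$ and $R_0=R$. Otherwise, let $K'=K^+$, and move the feet of the handle into a Darboux ball next to $\partial R$. Then $K'=K\,\natural\,(S^1\times B^3)$. Its boundary contains the ribbon $R_0=R\,\natural\,A$, where the annulus $A$ is the ribbon of a Legendrian circle $S^1\times\{\mathrm{pt}\}$. In each case, $R_0$ is a page in $\partial K'$.

If there is a 2-handle, apply Proposition~\ref{page} to $R_0$ and the attaching circle $\Lambda$, letting $\Phi$ follow the isotopy of the ribbon. The defect remains zero by continuity. If there is no 2-handle, just plumb a Hopf band, if necessary, to make the boundary of $R_0$ connected. Call the resulting ribbon $R'$, and let $\Sigma'$ be a copy of it. For the curves $c_j$ we take the Hopf cores of the elementary summands, together with $\Lambda$ when it is present. The curves of each new summand, and finally $\Lambda$, are placed in pages between $\Sigma'$ and those already used. All of the curves are nonzero in $H_1(\Sigma')$, so they are nonseparating.

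Let $W'$ be an extension with these data. Let $W''\subset W'$ be the model lying over a subdisk that omits only the critical value belonging to $\Lambda$, or let $W''=W'$ if there is no $\Lambda$. Consider an elementary summand $T$, glued along a polygon $P$. The handles that it contributes to $W''$ are attached within a 3-ball, the product of $P$ with an interval of pages. When the same handles are attached to $P\times D^2$, they produce the Lefschetz fibration on $B^4$ with page $T$. Their effect is therefore a boundary sum with $B^4$, which changes the page by the given Murasugi sum. Similarly, the annulus $A$ contributes a boundary sum with $A\times D^2=S^1\times B^3$. We obtain a diffeomorphism $\Phi'\colon K'\to W''$ sending $R'$ to $\Sigma'$, whose restriction to $K$ is isotopic to $\Phi$ by an isotopy that is stationary near $R$. This isotopy marks $\Phi'|K$, with zero defect on $R$.

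If there is a 1-handle, the marking extends over it because $SO(4)/U(2)=S^2$ is simply connected. Along the core of $A$, both isomorphisms in the definition of $\delta$ come from paths of plane fields in $T\partial K'$. Together these paths define a map from a torus to $S^2$, and the value of $\delta$ on the core is twice its degree. We can change this degree arbitrarily by altering the marking over the handle by an element of $\pi_2(S^2)$. Thus in all cases we can assume that $\delta|R_0=0$. Since $R_0$ is a page, it carries $H_1(\partial K')$. By Lemma~\ref{defect}(a), $\Phi'$ is adapted and its defect vanishes on all of $R'$. If there is no 2-handle, we are done.

Otherwise, attach the 2-handle along a Reeb push-off of $\Lambda$, which is Legendrian isotopic to $\Lambda$ and misses $R'$. The contact and page framings of $\Lambda$ agree, since the Reeb field defines both. After an isotopy fixing $R'$, the map $\Phi'$ therefore extends to a diffeomorphism $\Phi^+\colon K^+\to W'$ sending the core of the handle to the thimble. It remains to extend the marking over this core. Let $\tau$ be tangent to the attaching circle and let $\nu$ be an outward normal to $\partial K$. For each of the two complex structures, $\tau\wedge\nu$ is a section of the complex determinant bundle, and it extends without zeros over the core because the core is totally real. Since $\delta=0$, the marking carries one of these sections to the other up to homotopy. The obstruction in $\pi_2(SO(4)/U(2))=\Z$ is half the difference of the two relative Chern numbers, so it vanishes. Finally, $R'$ is still a ribbon in $\partial K^+$, with zero defect. Hence $\Phi^+$ is adapted, by Lemma~\ref{defect}(a).
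\end{proof}

\section{Branched covers of $\C^2$}

We can now state the main theorem. We derive its consequences before giving the proof.

\begin{thm}\label{main}
Let $(S,J)$ be a Stein surface, possibly of infinite topological type, and let $d\ge3$. Then there are a $d$-fold simple branched cover $(S',J')\to\C^2$ and a diffeomorphism $\Phi\colon S\to S'$ such that $\Phi^*J'$ is homotopic to $J$.
\end{thm}

\begin{cor}\label{top}
For an open, oriented topological 4-manifold $X$ and an integer $d\ge3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is the interior of a handlebody, possibly infinite, with all handles of index $\le2$.
\item[(b)] $X$ is homeomorphic to a $d$-fold simple branched cover of $\C^2$.
\end{enumerate}
When these hold, every homotopy class of almost-complex structures on $X$ comes from such a cover. The cover is a Stein surface on which every plurisubharmonic function that is bounded above is constant.
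\end{cor}

\begin{proof}
Since branched covers of $\C^2$ are Stein, all but the last assertion follows from Theorems~\ref{gompf} and~\ref{main}. Given a function $f$ as in that assertion, its maximum over the fibers is plurisubharmonic and bounded above off the branch curve. This maximum extends plurisubharmonically over $\C^2$, so it is constant. Hence $f$ attains its supremum and is constant.
\end{proof}

The degree cannot be lowered, by a cup product argument of the kind used in \cite{BE}.

\begin{prop}\label{sharp}
The Stein surface $\C^*\times\C^*$ is not homeomorphic to a branched cover of $\C^2$ of degree $\le2$.
\end{prop}

\begin{proof}
A cover of degree $1$ is $\C^2$ itself. A cover of degree $2$ has an involution with quotient $\C^2$. The involution fixes no nonzero rational cohomology class of positive degree, so it acts by $-1$ on both $H^1(\,\cdot\,;\Q)$ and $H^2(\,\cdot\,;\Q)$. All products of 1-dimensional classes must then vanish, which fails for $\C^*\times\C^*$.
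\end{proof}

The hypothesis $d\ge3$ enters the proof of the theorem through the following known lemma.

\begin{lem}\label{lift}
Let $\Sigma$ be a simple branched cover of a disk, of degree $d\ge3$ and with connected boundary. Any nonseparating simple closed curve in $\Sigma$ is isotopic to the circle lying over some arc that joins two branch points with equal monodromies along the arc.
\end{lem}

\begin{proof}
Such covers are determined up to equivalence by their degree and genus \cite{MP}, so it suffices to treat one example of each degree and genus. For $d=3$ the statement comes from \cite{BW}, and is quoted in this form in the proof of \cite[Proposition 1.3]{LP}; see also \cite{MM}. For $d>3$, add $d-3$ sheets to that example, each by a single new branch point near the boundary. This only adds disks along the boundary of $\Sigma$, and the same arcs can be used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
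Exhaust $S$ by connected Stein domains, beginning with a small ball. In each intervening cobordism, the critical points of index $0$ of a strictly plurisubharmonic Morse function can be canceled against critical points of index $1$ \cite[Chapter 10]{CE}. After subdividing, we have an exhaustion $K_0\subset K_1\subset\cdots$ in which $K_0$ is a ball, and $K_{n+1}$ is obtained from $K_n$ by adding a collar and at most one Stein handle, of index $1$ or $2$.

We will construct complete models $W_n$ over rounded bidisks $B_n\subset\C^2$, with adapted diffeomorphisms $\Phi_n\colon K_n\to W_n$. The two coordinates of $\C^2$ take turns as the base coordinate, and we always write $z$ for the current one. Each $W_n$ is a $d$-fold simple cover, branched along a curve with defining function
\[
F_n=e^{k(z,w)}P(z,w).
\]
Here $k$ is a polynomial, and $P$ is a monic polynomial in $w$ whose coefficients are holomorphic near the base.

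Given $W_n$, fix a thin compact neighborhood $\widehat B_n$ of $B_n$, and a small closed ball $\U_n$ about $F_n$ in the space of bounded holomorphic functions on $\inte\widehat B_n$. For $F\in\U_n$, the zero set of $F$ near $B_n$ is a small deformation of that of $F_n$. It inherits the monodromy, so it defines a model $W_n(F)$. These models vary smoothly with $F$. Since $\U_n$ is convex, they are identified with each other by marked diffeomorphisms that are unique up to marked isotopy. We require the following.
\begin{enumerate}
\item[(1)] The interior of $B_{n+1}$ contains $\widehat B_n$ and the ball of radius $n$.
\item[(2)] The radius of $\U_n$ is at most $2^{-n}$, and $\U_{n+1}$ restricts into $\U_n$.
\item[(3)] The part of $W_{n+1}$ over $B_n$ is $W_n(F_{n+1})$, and $\Phi_{n+1}|K_n$ is marked isotopic to the composite
\[
K_n\xrightarrow{\ \Phi_n\ }W_n\cong W_n(F_{n+1})\subset W_{n+1}.
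\]
\end{enumerate}

To begin, let $F_0=\prod_{j=1}^{d-1}(w-j)$, and assign the transposition $(j\ \,j+1)$ to the $j$th line. Then $W_0$ is a 4-ball. Any marked diffeomorphism $K_0\to W_0$ is adapted, since $S^3$ has a unique tight structure and $H^1(S^3)=0$. The passage from $W_n$ to $W_{n+1}$ has three steps.

\smallskip
\emph{Step 1.} Apply Lemma~\ref{turn}. Since $\widehat B_n$ is thin, we can assume that $|z|<r_1$ on it. Regard $(z,w')$ as the standard coordinates of $\C^2$. The branch curve is now defined by $F_n(z,w'-(z/r_1)^N)$, which is arbitrarily close to $F_n$ on $\widehat B_n$ when $N$ is large. Interchange the names of the coordinates. Near the new base, the zeros of this function with $|w|\le r_4$ all satisfy $|w|<r_3$. By Weierstrass preparation, the function again has the form $e^kP$, with $P$ monic in $w$ and $k$ holomorphic near the closed bidisk. Replace $k$ by a close polynomial approximation. The cover extends without further ramification over all values of $w$, so $W^*$ becomes a complete model. It comes with an adapted diffeomorphism from $K_n$. Proposition~\ref{handle}, with $K^+=K_{n+1}$, now specifies a surface $\Sigma'$ and curves $c_1,\dots,c_m$.

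\smallskip
\emph{Step 2.} Let $\ell$ be the amount by which the genus of $\Sigma'$ exceeds that of the fiber of $W^*$. Multiply the defining function by $\prod_{i=1}^{2\ell}(1-w/w_i)$, for distinct constants $w_i$ that are as large as we wish. Assign one and the same transposition to all of the new lines. Their total monodromy is trivial, so the fiber still has connected boundary, and its genus has grown by $\ell$. We can thus identify it with $\Sigma'$, relative to the old fiber. The added part is a trivial bundle over the base.

\smallskip
\emph{Step 3.} View $P$ as a map $p$ from a neighborhood of the base into the affine space $\A$ of monic polynomials of its degree. Let $\Delta$ be the discriminant hypersurface. Choose consecutive points $z_j$ on the boundary of the base. By Lemma~\ref{lift}, $c_j$ lies over an arc joining two roots of $p(z_j)$. Moving these roots together along the arc defines a path $\gamma_j$ to a smooth point of $\Delta$. Apply Lemma~\ref{runge}.

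Over the old base, $p'$ defines a small deformation of the branch curve. Over the rest of $D'$, the curve is nonsingular, and its projection to the base has just $m$ simple branch points. Each of these adds one relation to the fundamental group of the complement, equating the meridians at the two ends of the corresponding arc. The monodromy satisfies these relations, so the cover extends over $D'\times\C$. At the $j$th branch point it acquires a nondegenerate critical point with vanishing cycle $c_j$ \cite[Proposition 1.2]{LP}.

Let $F_{n+1}$ be obtained by replacing $p$ with $p'\circ\varphi$, keeping the factor $e^k$. Choose $B_{n+1}$ with the same base, and so large in the $w$-direction that it satisfies Definition~\ref{model}(a). The resulting complete model $W_{n+1}$ extends $W^*$ by $(\Sigma';c_1,\dots,c_m)$, and Proposition~\ref{handle} provides $\Phi_{n+1}$.

\smallskip
Both radii of $B_{n+1}$ can be taken arbitrarily large, giving (1). Each step changes the defining function on $\widehat B_n$ along an arbitrarily short path. We can therefore keep all of these paths in the interior of $\U_n$, and then choose $\U_{n+1}$ to satisfy (2). By convexity, the identification of models obtained by following the paths is the one appearing in (3). Thus (3) follows from the marked isotopies of Lemma~\ref{turn} and Proposition~\ref{handle}. This completes the induction.

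By (1) and (2), the functions $F_n$ converge to an entire function $F$ that lies in every $\U_n$. Its zero set is a nonsingular curve. Moving from $F_{n+1}$ to $F$ within $\U_{n+1}$, we see from (3) that $W_n(F)$ is the part of $W_{n+1}(F)$ over $B_n$. Hence $S'=\bigcup_nW_n(F)$ is a $d$-fold simple branched cover of $\C^2$. The same deformation turns the maps $\Phi_n$ into marked diffeomorphisms $K_n\to W_n(F)$ such that $\Phi_{n+1}|K_n$ is marked isotopic to $\Phi_n$. Using a collar, we can keep this isotopy in $\inte W_{n+1}(F)$. The isotopy and homotopy extension theorems now allow us to modify $\Phi_1,\Phi_2,\dots$ in turn, by marked isotopies, so that each extends its predecessor together with its marking. Their union is the required diffeomorphism, and the union of the markings is a homotopy from $J$ to $\Phi^*J'$.
\end{proof}

\section{Cubic equations}

The simplest 3-fold covers of $\C^2$ are those given by one equation in $\C^3$. For entire functions $a$ and $b$ on $\C^2$, let
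\[
F=u^3+a(z,w)\,u+b(z,w).
\]
If $0$ is a regular value of $F$, we call $F^{-1}(0)$ an \emph{entire cubic surface}. Its projection to $\C^2$ is a branched cover, not necessarily simple. The residue form $\Omega=dz\wedge dw/F_u$ trivializes its canonical bundle, so $c_1=0$. This is the only restriction.

\begin{thm}\label{cubic}
Let $(S,J)$ be a Stein surface. There is a diffeomorphism $\Phi$ from $S$ onto an entire cubic surface $(S',J')$, with $\Phi^*J'$ homotopic to $J$, if and only if $c_1(J)=0$.
\end{thm}

\begin{cor}\label{spin}
An open, oriented topological 4-manifold is homeomorphic to an entire cubic surface if and only if it is spin and is the interior of a handlebody with all handles of index $\le2$. There are uncountably many pairwise nondiffeomorphic entire cubic surfaces homeomorphic to $\R^4$.
\end{cor}

\begin{proof}
An entire cubic surface is Stein and spin. Conversely, a spin handlebody of this kind is parallelizable, so it has an almost-complex structure with $c_1=0$. Apply Theorems~\ref{gompf} and~\ref{cubic}. For the last statement, apply Theorem~\ref{cubic} to the uncountably many Stein exotic $\R^4$'s of \cite[Theorem 3.4]{G1}.
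\end{proof}

\noindent By Proposition~\ref{sharp}, quadratic equations would not suffice.

The fibers of our models will now be plane curves, whose tangent bundles are framed by their Hamiltonian vector fields. A simple closed curve in a framed surface has a \emph{winding number}, that of its tangent vector relative to the framing. Adding $1$ and reducing modulo $2$ defines a quadratic form on homology. When the boundary is connected, this form has an Arf invariant, which adds under boundary sums. We need two results about framings. The second replaces Lemma~\ref{lift}.

\begin{enumerate}
\item[(F5)] Framed surfaces of genus $\ge2$ with connected boundary are classified, up to diffeomorphism and homotopy of the framing, by their genus and Arf invariant \cite{K}.

\item[(F6)] Consider an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fiber has genus $\ge5$. A nonseparating simple closed curve in the Milnor fiber is a vanishing cycle if and only if it has winding number $0$ in the Hamiltonian framing \cite{PS}.
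\end{enumerate}

\noindent We use (F6) only for $u^3+w^M$ with $M$ large and prime to $3$. In this case the Milnor fiber has genus $M-1$ and connected boundary.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Necessity was noted above. Suppose that $c_1(J)=0$, and fix a trivialization $\omega$ of the canonical bundle of $S$. We repeat the proof of Theorem~\ref{main}, with the pair $(a,b)$ in place of the defining function of the branch curve. For a complete model, $a$ and $b$ will be polynomials in $w$ with coefficients holomorphic near the base. We start with $u^3+w=0$, and add one condition to (1)--(3):
\begin{enumerate}
\item[(4)] The marking of $\Phi_n$ carries $\omega$ to $\Omega$, up to homotopy.
\end{enumerate}

\emph{Step 1.} Apply Lemma~\ref{turn}, substituting the shear into $a$ and $b$, and interchange the coordinates. This preserves $\Omega$ up to sign, so (4) holds for the adapted diffeomorphism $K_n\to W^*$. The functions $a$ and $b$ are now given near a closed bidisk $D\times\{|w|\le r_4\}$. Replace them by close polynomial approximations.

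Let $R\subset R'$ and $c_1,\dots,c_m$ be the ribbons and curves in the proof of Proposition~\ref{handle}. Along the boundary of a Stein domain, the determinant bundle is identified with $\xi$ by wedging with an outward normal. Thus $\omega$ trivializes $\xi$, and so it frames $R'$. By (4) and the vanishing of the defect, this framing agrees on $R\cong\Sigma$ with the Hamiltonian framing, up to homotopy.

Every $c_j$ has winding number $0$. For the attaching circle $\Lambda$, this holds because both $\omega$ and $\tau\wedge\nu$ extend over the core of the handle. Any other $c_j$ is an unknot with page framing $-1$. Since it is nonseparating, we can make it Legendrian by an isotopy of $R'$ through ribbons. It then has $tb=-1$, so its rotation number is $0$ by the Bennequin--Eliashberg inequality (see \cite[Section 1]{G1}). This rotation number is its winding number.

The proof of Proposition~\ref{handle} allows us to enlarge $R'$ further, by boundary sums with elementary surfaces whose Hopf cores are added to the list of curves. The previous paragraph applies to these cores as well, so the quadratic form equals $1$ on each of them. A chain of two Hopf bands then has genus $1$ and Arf invariant $1$, while a chain of four has genus $2$ and Arf invariant $1$. Using sums of these, we can increase the genus of $R'$ by any amount $\ge2$ and obtain either Arf invariant.

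\smallskip
\emph{Step 2.} Choose $s'<\sigma<r_4$ so that $W^*$ lies in $|w|<s'$ and the cubic has distinct roots on $D\times\{s'\le|w|\le r_4\}$. For large $M$ prime to $3$, replace $F$ by
\[
\widetilde F=F+(w/\sigma)^M .
\]
On $|w|\le s'$ this is an arbitrarily small change. Consider a ramification point of the new surface with $z\in D$ and $|w|\ge s'$. At such a point, $F_u=0$ and $F=-(w/\sigma)^M$. The first equation implies that $|F|$ is bounded by a fixed polynomial in $|w|$. For large $M$, the second then forces $|w|<r_4$. On the compact set where $F_u=0$, $z\in D$ and $s'\le|w|\le r_4$, the function $|F|$ has a positive lower bound and $|F_w|$ is bounded. Hence for large $M$ our point satisfies $|w|>s'$, and
\[
\widetilde F_w=F_w-MF/w\ne0 .
\]
It follows that the part of the new surface with $|w|\ge s'$ is nonsingular, and is a bundle over $D$. We have obtained a complete model extending $W^*$, with no new critical points.

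Let $\A$ be the affine space of polynomials $u^3+a(w)u+b(w)+(w/\sigma)^M$ with $\deg a<M/2$ and $\deg b<M$. Let $\Delta\subset\A$ be the hypersurface of singular curves. For large $M$, our model is given by a holomorphic map $p$ into $\A$. The discriminant in $u$ of a member of $\A$ has constant leading coefficient, so the branch points stay locally bounded. The curves therefore form a bundle of framed surfaces over the connected set $\A-\Delta$. Its fiber $\Sigma_M$ is the Milnor fiber of the weighted homogeneous singularity $u^3+w^M$.

Since all of the boundaries involved are connected, we can write $\Sigma_M=\Sigma\,\natural\,T_M$ and $R'=R\,\natural\,T'$. Take $M$ so large that the genus of $T_M$ exceeds that of $T'$ by at least $2$. Enlarge $R'$ as in Step~1 until $T'$ has the same genus and Arf invariant as $T_M$. By (F5), the identification $R\cong\Sigma$ extends to a diffeomorphism $R'\cong\Sigma_M$ that preserves the framings up to homotopy. We use this to identify $\Sigma'$ with $\Sigma_M$.

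\smallskip
\emph{Step 3.} The $c_j$ are now nonseparating curves of winding number $0$ in $\Sigma_M$, so they are vanishing cycles by (F6). Every vanishing cycle of a singularity is realized by a path, not necessarily embedded, in the line of values of a Morsification. We can Morsify $u^3+(w/\sigma)^M$ by adding a generic linear function, so this line lies in $\A$. Hence $c_j$ is the vanishing cycle of a path $\gamma_j$ from $p(z_j)$ to a curve with a single node, which is a smooth point of $\Delta$. A disk transverse to $\Delta$ at such a point defines a nonsingular surface on which $z$ has one nondegenerate critical point. Thus Lemma~\ref{runge} produces a complete model $W_{n+1}$, given by a cubic equation, that extends $W^*$ by $(\Sigma';c_1,\dots,c_m)$.

Proposition~\ref{handle} provides $\Phi_{n+1}$. It sends $R'$ to $\Sigma_M$ with zero defect and preserves the framings, so its marking carries $\omega$ to $\Omega$ over $R'$, up to homotopy. Since $R'$ is a page in the boundary of a Stein domain, it carries $H_1(K_{n+1})$. This proves (4).

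\smallskip
Conditions (1)--(3) are obtained as before. In the limit, the pairs $(a,b)$ converge to entire functions that define a nonsingular surface $S'\subset\C^3$. The final paragraph of the proof of Theorem~\ref{main} gives the diffeomorphism $S\to S'$ and the homotopy of almost-complex structures.
\end{proof}

\end{document}
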